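\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}

\title{Critical scaling limits of the Ising model on generalized\\ random graphs for all power-law exponents}
\author{Claude}
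\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the annealed Ising model on the generalized random graph with $N$ vertices at criticality. Dommers, Giardin\`a, Giberti, van der Hofstad and Prioriello proved a non-classical limit theorem for weights with a convergent fourth moment, and for a deterministic power-law sequence with exponent $\tau\in(3,5)$. We identify the critical window and the scaling limit for every $\tau>1$, for deterministic and for i.i.d.\ power-law weights. For weights with finite variance we need no assumption on the tail.

For $\tau<3$ the reduction to a rank-1 Curie-Weiss model fails. Let $n$ be the size of the core, formed by the vertices whose weight exceeds the square root of the total weight. The window has relative width $(\log n)^{-3}$ and is centered at $n\beta=\lambda_c+\pi^2/(8\lambda_c\log^2n)$, with $\lambda_c$ explicit. In the window the spin of the core is of order $\sqrt n\log n$. Its limit has a density proportional to $\exp(bx^2/2-f(x))$, where $b$ is the position in the window and $f(x)=x^2\log|x|+O(x^2)$. The total spin is of order $\sqrt N$, and its limit is normal if and only if $\tau\ge2$. The limit theorem for $\tau<3$ also holds for the quenched measure.
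\end{abstract}

\section{Introduction}

The law of the order parameter at a critical point is one of the finest characteristics of a universality class. For the Curie-Weiss model, Ellis and Newman \cite{EN} showed that the total spin $S_N$ is of order $N^{3/4}$, with a limiting density proportional to $\exp(-x^4/12)$. On a network with power-law degrees the answer depends on the exponent $\tau$ of the power law. A few vertices of very large degree, the \emph{hubs}, can then determine the fluctuations of the whole system.

The generalized random graph is a natural model in which to study this dependence. Its \emph{annealed} Ising measure was introduced in \cite{GGHP}, where a central limit theorem is proved in the uniqueness regime. Dommers, Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{DGGHP} treated the critical point. They found the quartic law when the fourth moment of the vertex weights converges. For the weights $w_i=c_w(N/i)^{1/(\tau-1)}$ with $\tau\in(3,5)$, they found a different law on the scale $N^{(\tau-2)/(\tau-1)}$. Their proof compares the annealed measure with a Curie-Weiss model whose coupling matrix has rank one. A non-rigorous finite-size scaling theory for that model is given in \cite{LHJNP}.

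Later work includes Berry-Esseen bounds for the rank-1 model \cite{DE}, and critical limit theorems for the annealed measure on random regular graphs \cite{Can} and on Erd\H{o}s-R\'enyi graphs of diverging degree \cite{Eic}. Prodromidis and Sly \cite{PS} obtained the critical limit for the \emph{quenched} measure on sparse regular and Erd\H{o}s-R\'enyi graphs. To our knowledge, no non-classical limit theorem for the Ising model has been published for power-law degrees with infinite variance.

For percolation, the range $\tau\in(2,3)$ was studied by Bhamidi, Dhara and van der Hofstad \cite{BDH}. They showed that the transition occurs at retention probabilities of order $N^{-(3-\tau)/2}$. It takes place in a core of vertices of weight at least of order $\sqrt N$, and the hubs communicate through paths of length two. We take the notion of the core from their work.

In this paper we extend the limit theorem of \cite{DGGHP} to all $\tau>1$. The main case is $\tau<3$. There the coupling matrix has a growing number of eigenvalues close to the largest one, so that the model cannot be reduced to a one-dimensional integral. We instead replace all spins except those of the hubs by Gaussian variables, and prove that the Green function of the Gaussian spins converges. We also complete the picture for $\tau\ge3$, by a limit theorem for the rank-1 model that holds for arbitrary weights.

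\section{Model definitions and results}

\subsection{Ising models on the generalized random graph}

Let $w_1\ge\dots\ge w_N>0$ be weights, which may depend on $N$, and let $\ell_N=\sum_iw_i$. The generalized random graph $G$ has independent edge indicators $I_{ij}$, $i<j$, with means
\[
p_{ij}=\frac{w_iw_j}{\ell_N+w_iw_j}.
\]
The \emph{Ising measure with couplings $J$} gives $\sigma\in\{-1,1\}^N$ a probability proportional to $\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j)$. The total spin is $S_N=\sum_i\sigma_i$.

\begin{definition}[Quenched, annealed and rank-1 measures]
The quenched measure $\mu_G$ has couplings $\beta I_{ij}$. The annealed measure $P_N$ is proportional to $\E[\exp(\beta\sum_{i<j}I_{ij}\sigma_i\sigma_j)]$. The rank-1 Curie-Weiss measure $\widetilde P_N$ with parameter $t>0$ has couplings $tw_iw_j/\ell_N$.
\end{definition}

Averaging over each edge separately, as in \cite{GGHP}, shows that $P_N$ has couplings
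\begin{equation}\label{eq-J}
J_{ij}=\frac12\log\frac{\ell_N+\e^{\beta}w_iw_j}{\ell_N+\e^{-\beta}w_iw_j}
=\frac12\int_{-\beta}^{\beta}\frac{\e^sw_iw_j}{\ell_N+\e^sw_iw_j}\,\dd s .
\end{equation}

\subsection{Assumptions on the vertex weights}

For $\tau>1$ we write $\alpha=1/(\tau-1)$.

\begin{cond}[Power-law weights]\label{cond-pl}
There are $\varepsilon\in(0,1)$, constants $c_N\to c_w>0$, and a non-decreasing sequence of positive numbers $\Gamma_i=i(1+O(i^{-\varepsilon}))$ not depending on $N$, such that
\[
w_i=c_N(N/\Gamma_i)^{\alpha}(1+\delta_{i,N}).
\]
Here $|\delta_{i,N}|\le C(i/N)^\varepsilon$ if $\tau\in(2,3)$, and $\delta_{i,N}=0$ otherwise.
\end{cond}

The choice $\Gamma_i=i$ gives the deterministic weights of \cite{DGGHP}. An ordered i.i.d.\ sample with distribution function $F$ can be realized as $w_i=[1-F]^{-1}(\Gamma_i/\Gamma_{N+1})$, where the $\Gamma_i$ are the points of a unit-rate Poisson process. In this realization the condition holds almost surely for Pareto weights. For $\tau\in(2,3)$ it holds whenever $1-F(x)=(x/c_w)^{1-\tau}(1+O(x^{-\varepsilon'}))$ for some $\varepsilon'>0$. Random weights are always conditioned on.

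For $\tau\in(1,3)$ we define
\begin{equation}\label{eq-n}
n=N\big(c_N/\sqrt{\ell_N}\big)^{\tau-1},\qquad \zeta=\lim_{N\to\infty}N/n^2 .
\end{equation}
The vertices $i\le n$ form the \emph{core}; asymptotically, they are those with $w_i\ge\sqrt{\ell_N}$. For $\tau\in(2,3)$ we have $n\asymp N^{(3-\tau)/2}$, and for $\tau=2$ we have $n\asymp(N/\log N)^{1/2}$. In both cases $\zeta=\infty$. For $\tau<2$, the limit $\zeta=(\sum_i\Gamma_i^{-\alpha}/c_w)^{\tau-1}$ is positive and finite.

\subsection{Main results}

For $\tau\in(1,3)$, define
\begin{equation}\label{eq-betac}
\lambda_c=\frac{\sin(\pi(\tau-1)/2)}{\pi(\tau-1)},\qquad
\beta_{c,N}=\frac1n\Big(\lambda_c+\frac{\pi^2}{8\lambda_c(\log n)^2}\Big),\qquad
X_N=\frac{\pi}{4\lambda_c\sqrt n\log n}\sum_{i\le n}\sigma_i .
\end{equation}
We parametrize the inverse temperature by
\begin{equation}\label{eq-window}
\beta_N=\beta_{c,N}+\frac{\pi^2b_N}{4\lambda_c\,n(\log n)^3}.
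\end{equation}
Finally, let $q_i=0$ for $\tau\ge2$, and let $q_i=\lambda_c\zeta^{-1/2}\int_0^\zeta(1+(\Gamma_iy)^\alpha)^{-1}\dd y$ for $\tau<2$.

\begin{theorem}[Non-classical limit theorem for $\tau<3$]\label{thm-main}
Assume Condition \ref{cond-pl} with $\tau\in(1,3)$. There are laws $\Pi_b$, $b\in\R$, of a real random variable $X$ and an infinite sequence of spins $(\Sigma_i)_{i\ge1}$, such that the following holds.
\begin{enumerate}[(i)]
\item If $b_N\to b$, then under $P_N$, for every fixed $m$,
\[
\Big(X_N,\sigma_1,\dots,\sigma_m,\frac{S_N}{\sqrt N}\Big)\tod
\Big(X,\Sigma_1,\dots,\Sigma_m,Z+\sum_{i\ge1}q_i\Sigma_i\Big).
\]
Here $(X,\Sigma)$ has law $\Pi_b$, $Z$ is an independent standard normal variable, and the series converges in $L^2$. The limit of $S_N/\sqrt N$ is normal if and only if $\tau\ge2$.
\item The derivative $\dd\Pi_b/\dd\Pi_0$ is proportional to $\e^{bX^2/2}$. Under $\Pi_b$, the variable $X$ has a density proportional to $\exp(bx^2/2-f(x))$, where
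\begin{equation}\label{eq-f}
f(x)=z_0x^2+\sum_{j\ge1}\Big(\frac{x^2}{z_j^2}-\log\Big(1+\frac{x^2}{z_j^2}\Big)\Big)
\end{equation}
for some $z_0\in\R$ and $z_1,z_2,\ldots>0$ with $\sum_{j\ge1}z_j^{-4}<\infty$. Moreover,
\begin{equation}\label{eq-tail}
f(x)=x^2\log|x|+O(x^2)\qquad\text{as }|x|\to\infty .
\end{equation}
\item The convergence in (i) also holds under the quenched measure $\mu_G$, in probability over $G$, with the same limit.
\end{enumerate}
\end{theorem}

\begin{corollary}[Outside the window]\label{cor-out}
Under the same condition, let $\beta_N\ge0$ be any sequence. Then $P_N(X_N^2)\to0$ if $b_N\to-\infty$, and $P_N(X_N^2)\to\infty$ if $b_N\to+\infty$.
\end{corollary}

Our second result does not use Condition \ref{cond-pl}. With $\|w\|_p=(\sum_iw_i^p)^{1/p}$, let
\[
\nu_N=\frac{\|w\|_2^2}{\ell_N},\quad
\theta_{i,N}=\frac{w_i}{\|w\|_4},\quad
\Lambda_N=\frac{\ell_N}{\|w\|_4},\quad
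D_N=\frac{\|w\|_2^2}{\|w\|_4^2},\quad
\Delta_N=\frac{\|w\|_3^6}{\ell_N\|w\|_2^2\|w\|_4^2}.
\]
Let $g(x)=x^2/2-\log\cosh x$. For $\theta_1\ge\theta_2\ge\dots\ge0$ with $\sum_i\theta_i^4\le1$, put
\[
f_\theta(x)=\Big(1-\sum_i\theta_i^4\Big)\frac{x^4}{12}+\sum_ig(\theta_ix),
\qquad b_\theta=\lim_{x\to\infty}\frac{2f_\theta(x)}{x^2}\in[1,\infty].
\]

\begin{theorem}[Arbitrary weights in the rank-1 regime]\label{thm-rank1}
Suppose that $\theta_{i,N}\to\theta_i$ for every $i$, as is always the case along a subsequence. Let $t_N>0$ satisfy
\[
D_N\Big(1-\frac1{t_N\nu_N}\Big)\to b<b_\theta .
\]
Under $\widetilde P_N$, on an enlarged probability space, we have
\[
S_N=\Lambda_NY_N+\sqrt NZ_N,\qquad (Y_N,Z_N)\tod(Y,Z).
\]
Here $Y$ has a density proportional to $\exp(by^2/2-f_\theta(y))$, and $Z$ is an independent standard normal variable. The same holds under $P_N$ with $\sinh\beta_N=t_N$, provided that $\liminf\nu_N>0$ and $\Delta_N\to0$.
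\end{theorem}

\begin{corollary}[Finite variance, and the case $\tau=3$]\label{cor-fv}
Consider $P_N$ at $\sinh\beta_N=1/\nu_N$.
\begin{enumerate}[(i)]
\item Suppose that the empirical distribution of the weights converges, together with its second moment, to a law with positive mean and finite variance. Then $S_N/\Lambda_N$ is tight. It converges in distribution if and only if every $\theta_{i,N}$ converges, and the limit then has a density proportional to $\e^{-f_\theta}$. It converges to the quartic law if and only if $w_1=o(\|w\|_4)$.
\item Under Condition \ref{cond-pl} with $\tau=3$, we have $S_N/\sqrt N\tod Z+2Y'$. Here $Y'$ is independent of $Z$ and has a density proportional to $\exp(-\sum_ig(y/\sqrt{\Gamma_i}))$.
\end{enumerate}
\end{corollary}

\subsection{Discussion}

\paragraph{The whole range of exponents.}
Under Condition \ref{cond-pl}, the two theorems give the following table. The first row, and the third row for $\Gamma_i=i$, are the results of \cite{DGGHP}.
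\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
 & relative width of window & order of $S_N$ & limit of the total spin\\ \hline
$\tau>5$ & $N^{-1/2}$ & $N^{3/4}$ & quartic\\
$\tau=5$ & $(\log N/N)^{1/2}$ & $N^{3/4}(\log N)^{-1/4}$ & quartic\\
$3<\tau<5$ & $N^{-(\tau-3)/(\tau-1)}$ & $N^{(\tau-2)/(\tau-1)}$ & density $\propto\e^{-f_\theta}$\\
$\tau=3$ & $(\log N)^{-1}$ & $\sqrt N$ & $Z+2Y'$\\
$2\le\tau<3$ & $(\log N)^{-3}$ & $\sqrt N$ & $Z$\\
$1<\tau<2$ & $(\log N)^{-3}$ & $\sqrt N$ & $Z+\sum_iq_i\Sigma_i$
\end{tabular}
\end{center}
For $\tau\in[2,3)$, the independent fluctuations of the light vertices hide the critical ones in $S_N$. This is why we use the spin of the core as the order parameter. For $\tau\in(2,3)$, the rank-1 critical value $1/\nu_N\asymp N^{-(3-\tau)/(\tau-1)}$ is smaller than $\beta_{c,N}$ by a power of $N$.

\paragraph{Heuristic for the window.}
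Let $L=\log n$. In the variable $s=\log i$, the coupling matrix acts as a convolution followed by a reflection, essentially on $[0,2L]$. Its top eigenfunction is close to $\sin(\pi s/(2L))$, which explains the shift of order $L^{-2}$. When this mode has slope $x$ at the origin, the hubs $i\le x^2$ are saturated. This shortens the interval by $2\log|x|$ at each end. The resulting change of order $L^{-3}\log|x|$ in the eigenvalue explains both the width of the window and \eqref{eq-tail}. Shifts of order $L^{-2}$ caused by a cutoff are known for traveling fronts \cite{BD} and for percolation on growing random graphs \cite{JMM}.

\paragraph{Limitations.}
For $\tau<3$ we construct $\Pi_b$ as a limit of the finite Gaussian mixtures \eqref{eq-Pir}, and we have no closed formula for the numbers $z_j$. Theorem \ref{thm-main} does not cover tails with a non-constant slowly varying factor. We make no claim about the quenched measure for $\tau\ge3$.

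\paragraph{Results that we use.}
We use the Griffiths inequalities, which hold for ferromagnets with even single-spin laws \cite{Gin}. For Ising ferromagnets in zero field, we use that all fourth joint cumulants are non-positive \cite{Leb}. We also use that the characteristic function of $\sum_iu_i\sigma_i$, with $u_i\ge0$, has only real zeros \cite{LY}. Finally we need the following theorem of Newman \cite{New}; see also \cite[Section 2.4]{NW}.

\begin{theorem}[Newman]\label{thm-newman}
Let $\mu$ be an even probability measure on $\R$. Suppose that, for every $b\in\R$, the Fourier transform of $\e^{bx^2}\mu(\dd x)$ is entire and has only real zeros. Then either $\mu=(\delta_{x_0}+\delta_{-x_0})/2$ for some $x_0\ge0$, or $\mu$ has a density proportional to
\[
x^{2l}\,\e^{-z_*x^4-z_0x^2}\prod_{j\ge1}\big(1+x^2/z_j^2\big)\e^{-x^2/z_j^2}.
\]
Here $l\ge0$ is an integer, $z_*\ge0$, $z_0\in\R$, and the finitely or infinitely many $z_j>0$ satisfy $\sum_{j\ge1}z_j^{-4}<\infty$.
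\end{theorem}

\paragraph{Organisation of this paper.}
Theorem \ref{thm-main} and Corollary \ref{cor-out} are proved in Section \ref{sec-main}. Theorem \ref{thm-rank1} and Corollary \ref{cor-fv} are proved in Section \ref{sec-rank1}, which is independent of Section \ref{sec-main}.

\section{The critical window for $\tau<3$: proof of Theorem \ref{thm-main}}\label{sec-main}

In Section \ref{sec-matrix} we write the couplings in logarithmic coordinates. In Section \ref{sec-bounds} we show that their norm drops below one when finitely many hubs are removed, and we bound the resulting Green function. Its convergence is proved in Section \ref{sec-green}. In Section \ref{sec-gauss} we deduce the limit theorem by Lindeberg's replacement method. We identify the limit in Section \ref{sec-law} and treat the quenched measure in Section \ref{sec-quenched}.

Throughout, $b$ is fixed and $N$ is large depending on $b$. Constants $c,C$ do not depend on $b$ or $N$ unless we say so.

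\subsection{The coupling matrix}\label{sec-matrix}

Let $\varphi(u)=1/(1+u^\alpha)$, $k(s)=\e^{s/2}\varphi(\e^s)$ and $\gamma=\min\{1/2,\alpha-1/2\}>0$. Then $0<k(s)\le\e^{-\gamma|s|}$, and $|k^{(j)}|\le C_jk$ for all $j$. Euler's beta integral gives
\begin{equation}\label{eq-khat}
\hat k(\xi)=\int\e^{\ii\xi s}k(s)\,\dd s=\frac{\pi/\alpha}{\sin(\pi(\frac12+\ii\xi)/\alpha)},
\qquad
|\hat k(\xi)|^{-2}=\lambda_c^2+\frac{\alpha^2}{\pi^2}\sinh^2\frac{\pi\xi}{\alpha}.
\end{equation}
Thus $\lambda_ck$ is a probability density with variance $\lambda_c^{-2}$. We denote its mean by $\bar s$, and its centered version by $\rho(s)=\lambda_ck(s+\bar s)$. Put
\begin{equation}\label{eq-omega}
L=\log n,\qquad \omega=\frac{\pi}{2(L-b)},\qquad
\lambda=\lambda(b)=\frac1{|\hat k(\omega)|}=\lambda_c+\frac{\omega^2}{2\lambda_c}+O(\omega^4).
\end{equation}
Then $\lambda(b)$ increases with $b$, and $b_N\to b$ is equivalent to $n\beta_N=\lambda+o(L^{-3})$.

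For a function or a finite measure $\psi$, define
\[
K\psi(s)=\lambda\int k(s+t-2L)\,\psi(\dd t).
\]
With $s_i=\log\Gamma_i$, define the $N\times N$ matrix
\[
A_{ij}=\frac\lambda n\,\varphi\Big(\frac{\Gamma_i\Gamma_j}{n^2}\Big)=\frac{\lambda k(s_i+s_j-2L)}{\sqrt{\Gamma_i\Gamma_j}} .
\]
To a vector $y$ we associate the measure $[y]=\sum_jy_j\Gamma_j^{-1/2}\delta_{s_j}$, so that
\begin{equation}\label{eq-Ay}
(Ay)_i=\Gamma_i^{-1/2}K[y](s_i).
\end{equation}
The measure $\sum_j\delta_{s_j}/\Gamma_j$ gives bounded mass to unit intervals. Hence the Schur test bounds the operator norm $\|A\|$ by a constant, and
\begin{equation}\label{eq-HS}
\sum_jA_{ij}^2\le\frac Ci\min\{1,(n^2/i)^{2\gamma}\},\qquad \sum_{i,j}A_{ij}^2\le CL .
\end{equation}
We call a sequence of symmetric matrices $J$ with zero diagonal \emph{admissible for $b$} if $0\le J_{ij}\le CA_{ij}$ and $\|J-A\|=o(L^{-3})$.

\begin{lemma}[Admissible couplings]\label{lem-adm}
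Let $b_N\to b$. If $J_{ij}=\beta_Np_{ij}(1+O(\beta_N^2))$ uniformly in $i\ne j$, then $J$ is admissible for $b$. This applies to the annealed couplings \eqref{eq-J}.
\end{lemma}

\begin{proof}
If all $\delta_{i,N}$ vanish, then $p_{ij}=\varphi(\Gamma_i\Gamma_j/n^2)$ by \eqref{eq-n}. The first claim then follows from $\|A\|\le C$ and $A_{ii}\le\lambda/n$. Otherwise $\tau\in(2,3)$, and the relative error in $p_{ij}$ is at most $C(|\delta_{i,N}|+|\delta_{j,N}|)$. By \eqref{eq-HS} and $n^2\asymp N^{3-\tau}$, this changes the matrix by $O(N^{-c})$ in Hilbert-Schmidt norm. The last claim holds because the second derivative of the integrand in \eqref{eq-J} is bounded in absolute value by the integrand itself.
\end{proof}

\subsection{Bounds on the Green function}\label{sec-bounds}

For a constant $C_0\ge1$, let
\[
s_-=b+C_0,\qquad s_+=2L-s_-,\qquad
\kappa_0(s)=\frac{\cos(\omega(s-L))}{\omega}=\frac{\sin(\omega(s-b))}{\omega}.
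\]
Note that $\kappa_0>0$ on $[s_-,s_+]$.

\begin{lemma}[Coercivity]\label{lem-coer}
There are $C_0$ and $C$, depending only on $\tau$, with the following property. Let $\psi\in L^2(\R)$ be real and vanish on $(-\infty,s_-)$. Put $F=K\psi$, $v=F/\kappa_0$ and $\cE(\psi)=\int\psi(\psi-F)$. Then $\|\psi-F\|_2^2\le C\cE(\psi)$,
\begin{equation}\label{eq-env}
|F(s)|\le C\sqrt{\cE(\psi)}\times
\begin{cases}
1,& s\le s_-,\\
1+\min\{s-s_-,\,s_+-s\},& s_-\le s\le s_+,\\
\e^{-\gamma(s-s_+)},& s\ge s_+,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq-v}
|v(s)-v(L)|^2\le C\cE(\psi)\,\omega\,|\tan(\omega(s-L))|\qquad\text{for }s_-\le s\le s_+ .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-khat}, the function $\lambda^{-2}|\hat k(\xi)|^{-2}$ is convex in $\xi^2$, and it equals $1$ at $\xi=\omega$. It is therefore at least $1+c_\omega(\xi^2-\omega^2)$, where the slope $c_\omega$ tends to $\lambda_c^{-2}$. Since $|\hat F|=\lambda|\hat k||\hat\psi|$, Plancherel's identity gives
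\begin{equation}\label{eq-sob}
2\cE(\psi)=\|\psi\|_2^2-\|F\|_2^2+\|\psi-F\|_2^2\ge c_\omega\int(F'^2-\omega^2F^2)+\|\psi-F\|_2^2 .
\end{equation}
Let
\[
\cI=\int_{s_-}^{s_+}\kappa_0^2v'^2,\qquad
U^2=\cI+\|\psi-F\|_2^2+\int_{-\infty}^{s_-}F'^2 .
\]
We first prove the claims with $U^2$ in place of $\cE(\psi)$, with constants independent of $C_0$. The bound \eqref{eq-v} then follows from the Cauchy-Schwarz inequality, since $\omega\tan(\omega(s-L))$ is a primitive of $\kappa_0^{-2}$.

As $\psi=0$ to the left of $s_-$,
\[
\sup_{s\le s_-}F(s)^2\le\int_{-\infty}^{s_-}(F^2+F'^2)\le U^2 .
\]
For $s=s_-+x\in[s_-,s_+]$ we have
\[
\frac{\kappa_0(s)}{\kappa_0(s_-)}=\frac{\sin(\omega(C_0+x))}{\sin(\omega C_0)}\le1+x,
\qquad
\kappa_0(s)^2\int_{s_-}^s\kappa_0^{-2}=\frac{\kappa_0(s)}{\kappa_0(s_-)}\,\frac{\sin(\omega x)}{\omega}\le(1+x)^2 .
\]
By Cauchy-Schwarz and the symmetry of $\kappa_0$ about $L$,
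\begin{equation}\label{eq-lin}
|F(s_\mp\pm x)|\le(1+x)\big(|F(s_\mp)|+\sqrt\cI\big),\qquad0\le x\le s_+-s_- .
\end{equation}
Put $T=\int\e^{-\gamma(t-s_-)}|\psi(t)|\,\dd t$. Since $s+t-2L=(s-s_+)+(t-s_-)$, we have $|F(s)|\le\lambda T\e^{-\gamma(s-s_+)}$ for $s\ge s_+$. Insert $|\psi|\le|\psi-F|+|F|$ in $T$, and use this bound together with \eqref{eq-lin} at $s_-$. We obtain $T\le CU+C\e^{-\gamma(s_+-s_-)}T$, so that $T\le CU$. In particular $|F(s_+)|\le CU$, and \eqref{eq-env} follows with $U$ in place of $\sqrt{\cE(\psi)}$.

It remains to show that $\cE(\psi)\ge cU^2$. On $[s_-,s_+]$ we have $F'^2-\omega^2F^2=\kappa_0^2v'^2+(\kappa_0\kappa_0'v^2)'$. Hence
\[
\int_{s_-}^{s_+}(F'^2-\omega^2F^2)=\cI-\omega\cot(\omega C_0)\big(F(s_-)^2+F(s_+)^2\big)\ge\cI-CU^2/C_0 .
\]
The integral of $F^2$ outside $[s_-,s_+]$ is at most $CU^2$. So \eqref{eq-sob} gives
\[
2\cE(\psi)\ge\big(\min\{c_\omega,1\}-C/C_0-C\omega^2\big)U^2,
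\]
and it suffices to take $C_0$ large.
\end{proof}

We now pass to the matrix $A$. Since $|u\varphi'(u)|\le\alpha\varphi(u)$, there are numbers $\chi_i=\exp(Ci^{-\varepsilon})$ such that
\begin{equation}\label{eq-chi}
\chi_i^{-1}\le\frac{\varphi(\Gamma_ix)}{\varphi(ux)}\le\chi_i
\qquad\text{for }i\ge2,\ u\in(i-1,i],\ x>0 .
\end{equation}
For a large constant $b_0>0$, chosen below, let
\[
R=R(b)=\big\lceil\exp(\max\{b,b_0\}+C_0)\big\rceil .
\]
For a vector $y\ge0$ supported on $\{i>R\}$, define $\psi_y(s)=\e^{s/2}\chi_iy_i$ for $\e^s\in(i-1,i]$, and $\psi_y(s)=0$ for $\e^s>N$. By \eqref{eq-chi},
\begin{equation}\label{eq-step}
K[y]\le K\psi_y,\qquad y\cdot Ay\le\int\psi_yK\psi_y .
\end{equation}
Moreover, the contributions of $y_j$ to $K[y]$ and to $K\psi_y$ differ by a factor of at most $\chi_j^2$.

We write $A_{>r}$ for the restriction of $A$ to indices larger than $r$, and $G_r=(I-A_{>r})^{-1}$, extended by zeros. Let $|u|_*^2=u\cdot G_Ru$. We denote the $i$th column of $A$ by $A_i$, and define the vector $a$ by $X_N=a\cdot\sigma$.

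\begin{lemma}[Bounds on the Green function]\label{lem-green}
If $b_0$ is large enough, then $\cE(\psi_y)\le2y\cdot(I-A)y$ for all $y$ as above, and $\|A_{>R}\|\le1-cL^{-3}$. Moreover,
\[
|a|_*\le C,\qquad
|A_i|_*\le C\,\frac{1+|\log(i/R)|}{\sqrt i},\qquad
\big|(j^{-(1+\gamma)/2}\one_{j>r})_j\big|_*\le Cr^{-\gamma/2}\log r
\]
for all $i\le N$ and $r\ge R$.
\end{lemma}

\begin{proof}
By \eqref{eq-step}, $\cE(\psi_y)\le y\cdot(I-A)y+C\int\e^{-\varepsilon s}\psi_y^2$. For $b\ge b_0$, Lemma \ref{lem-coer} bounds the last term by $C\e^{-\varepsilon b_0}\cE(\psi_y)$. The same bound holds for $b<b_0$, because $\cE(\psi_y)$ increases when $\lambda$ decreases. This proves the first claim.

For the other claims we may assume $b\ge b_0$, since the entries of $A$ increase with $b$. Lemma \ref{lem-coer} gives $\|y\|_2^2\le\|\psi_y\|_2^2\le CL^3\,y\cdot(I-A)y$. Applying this to the Perron vector of $A_{>R}$ bounds $\|A_{>R}\|$. Hence $G_R$ has non-negative entries, and for $u\ge0$,
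\[
|u|_*=\sup\{u\cdot y:\ y\ge0\text{ supported on }\{i>R\},\ y\cdot(I-A)y\le1\}.
\]
The bound on $|A_i|_*$ now follows from \eqref{eq-Ay}, \eqref{eq-step} and \eqref{eq-env}. For the other two vectors, $u\cdot y$ is at most
\[
\frac CL\int_{-\infty}^L\e^{(s-L)/2}\psi_y(s)\,\dd s
\qquad\text{and}\qquad
C\int_{\log r}^\infty\e^{-\gamma s/2}\psi_y(s)\,\dd s,
\]
respectively. Write $\psi_y=(\psi_y-K\psi_y)+K\psi_y$ and apply Lemma \ref{lem-coer}.
\end{proof}

\subsection{Convergence of the Green function}\label{sec-green}

The next proposition is the central step. We prove an identity between any two subsequential limits. It gives both the existence of the limit and its dependence on $b$.

\begin{proposition}[Limiting covariances]\label{prop-B}
Fix $r\ge R(b)$, and write $A_0=a$. The limits
\[
B^b_{ij}=\lim_{N\to\infty}A_i\cdot G_rA_j,\qquad0\le i,j\le r,
\]
exist, and $B^b_{00}>0$. If also $r\ge R(\tilde b)$, then
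\begin{equation}\label{eq-res}
B^{\tilde b}_{ij}-B^b_{ij}=(\tilde b-b)\,B^b_{i0}\,B^{\tilde b}_{0j}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof constants may depend on $b$ and $r$, and $(e,u)$ denotes the integral of a function $u$ against $e$. The matrices are bounded by Lemma \ref{lem-green}, since $G_r\le G_R$ entrywise. We pass to a subsequence along which they converge to a symmetric matrix $B$.

\medskip\noindent\emph{Step 1: compactness.}
Fix $\mathbf t=(t_0,\dots,t_r)\in[0,1]^{r+1}$ and let $y=G_r\sum_{j=0}^rt_jA_j$. Then $y\ge0$ and $y\cdot(I-A)y\le C$. Define
\[
\mu=\sum_{j=1}^r\frac{t_j\delta_{s_j}}{\sqrt{\Gamma_j}},\qquad
\mu_N^{\rm c}=t_0\sum_{j>r}\frac{a_j\delta_{s_j}}{\sqrt{\Gamma_j}},\qquad
\eta_N=\sum_{r<j\le N}\frac{\delta_{s_j}}{\Gamma_j},\qquad
F_N=K(\mu+[y]).
\]
By \eqref{eq-Ay}, $y_i=\Gamma_i^{-1/2}F_N(s_i)+t_0a_i$ for $i>r$. Therefore
\begin{equation}\label{eq-FN}
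F_N=K(F_N+e_N+\mu_N^{\rm c}),\qquad\text{where }e_N=\mu+F_N\,(\eta_N-\dd s).
\end{equation}
The measure $\mu_N^{\rm c}$ has total mass $O(1/L)$. We claim that
\begin{equation}\label{eq-FNenv}
0\le F_N(s)\le
\begin{cases}
C(1+\min\{s,2L-s\}),& s\in[0,2L],\\
C\exp(-\frac\gamma2\operatorname{dist}(s,[0,2L])),&\text{otherwise}.
\end{cases}
\end{equation}
For $s$ bounded below, this follows from \eqref{eq-step} and \eqref{eq-env}. Inserting these bounds in $F_N=K(\mu+\mu_N^{\rm c}+F_N\eta_N)$ gives the decay as $s\to-\infty$. We also have $|F_N'|\le CF_N$, because $|k'|\le Ck$.

Write $s^*=2L+\bar s-s$. Along a further subsequence, $F_N(s)\to F^1(s)$ and $F_N(s^*)\to F^2(s)$ locally uniformly. These two functions describe the two ends of $[0,2L]$.

\medskip\noindent\emph{Step 2: the limiting equations.}
By Condition \ref{cond-pl}, $\eta_\infty((-\infty,s])-s$ equals a constant plus $O(\e^{-\varepsilon s})$ for $s\ge0$. Put
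\[
e^1=\mu+F^1\,(\eta_\infty-\dd s),\qquad
e^2=-F^2\one_{\{s<\bar s-\log\zeta\}}\,\dd s,\qquad e=e^1+e^2,
\]
where $e^2=0$ if $\zeta=\infty$. Integrals against $e^1$ are understood as improper integrals. Integration by parts shows that
\[
|(e^l,u)|\le C\int(|u|+|u'|)\,\e^{-c|s|}\,\dd s,\qquad l=1,2 .
\]
This bound justifies the convolutions and changes in the order of integration below.

Suppose that $|u_N|+|u_N'|\le C(1+\min\{|s|,|s-2L|\})$, and that $u_N(s)\to u^1(s)$ and $u_N(s^*)\to u^2(s)$ locally uniformly. Then
\begin{equation}\label{eq-elim}
(e_N,u_N)\to(e^1,u^1)+(e^2,u^2).
\end{equation}
Indeed, for large $S$, the same integration by parts bounds the contribution of $(S,s_N]$ by $CS^2\e^{-\varepsilon S}$. On $(-\infty,S]$ and on $(s_N,\infty)$ we use dominated convergence, together with $s_N-2L\to\log\zeta$.

We take the limit of \eqref{eq-FN} at the points $s$ and $s^*$, using \eqref{eq-FNenv} and \eqref{eq-elim}. With $\check\rho(s)=\rho(-s)$, this gives
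\begin{equation}\label{eq-system}
F^1=\rho*(F^2+e^2),\qquad F^2=\check\rho*(F^1+e^1).
\end{equation}

The parameter $b$ enters through one further equation. Write $\hat k(\omega)=|\hat k(\omega)|\e^{2\ii\omega d}$, where $d\to\bar s/2$, and let
\[
\kappa(s)=\frac{\cos(\omega(s-L-d))}{\omega}=\frac{\sin(\omega(s-b-d))}{\omega}.
\]
The choice of $\lambda$ in \eqref{eq-omega} gives $K\kappa=\kappa$. Integrating \eqref{eq-FN} against $\kappa$ thus shows that $(e_N+\mu_N^{\rm c},\kappa)=0$. Both $\kappa(s)$ and $\kappa(s^*)$ tend to $s-\hat b$, where $\hat b=b+\bar s/2$. Moreover, $\sum_{r<j\le n}\Gamma_j^{-1/2}\kappa(s_j)\sim2\sqrt n/\omega$, so that $(\mu_N^{\rm c},\kappa)\to t_0/\lambda_c$. Defining $z=-\lambda_c(e,1)$, we obtain from \eqref{eq-elim} that
\begin{equation}\label{eq-mom}
\int e(\dd s)=-\frac z{\lambda_c},\qquad\int s\,e(\dd s)=-\frac{t_0+\hat bz}{\lambda_c}.
\end{equation}

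\medskip\noindent\emph{Step 3: inversion.}
Let $\mathbf F=(F^1,F^2)^{\sf T}$ and $\mathbf e=(e^1,e^2)^{\sf T}$. Substitute each equation of \eqref{eq-system} in the other, and take Fourier transforms of tempered distributions. By \eqref{eq-khat}, the function $\xi^2/(1-|\hat\rho|^2)$ is smooth and even, equals $\lambda_c^2$ at zero, and has polynomially bounded derivatives. Multiplying by it gives
\[
\mathbf F''=-\mathbf p*\mathbf e,\qquad
\hat{\mathbf p}=\frac{\xi^2}{1-|\hat\rho|^2}
\begin{pmatrix}|\hat\rho|^2&\hat\rho\\ \overline{\hat\rho}&|\hat\rho|^2\end{pmatrix}.
\]
The entries of $\mathbf p$ are Schwartz functions with integral $\lambda_c^2$ and first moment zero, and $\mathbf p(-s)^{\sf T}=\mathbf p(s)$. Let $\mathbf P(s)=\int_{-\infty}^s(s-t)\mathbf p(t)\,\dd t$. Since $\mathbf F$ and $\mathbf P*\mathbf e$ vanish at $-\infty$, we obtain
\begin{equation}\label{eq-P}
\mathbf F=-\mathbf P*\mathbf e,\qquad
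\mathbf P(s)-\mathbf P(-s)^{\sf T}=\lambda_c^2s\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\end{equation}
Together with \eqref{eq-mom}, this shows that
\begin{equation}\label{eq-asym}
F^1(s)=\lambda_c\big(z(s-\hat b)-t_0\big)+o(1)\qquad\text{as }s\to\infty .
\end{equation}
As $F^1\ge0$, we have $z>0$ whenever $t_0>0$.

\medskip\noindent\emph{Step 4: $a\cdot y\to z$.}
Apply Lemma \ref{lem-coer} to $\psi_y$, and let $F=K\psi_y=\kappa_0v$. We have
\[
a\cdot y=\frac{\pi}{4\lambda_cL}\int_{\log r}^{\log\lfloor n\rfloor}\e^{(s-L)/2}\,\frac{\psi_y(s)}{\chi_{\lceil\e^s\rceil}}\,\dd s .
\]
Replacing $\psi_y$ by $F$ changes this by $O(1/L)$. The function $\omega F$ is bounded. By \eqref{eq-v}, it equals $v(L)+o(1)$ at bounded distance from $L$. Hence $a\cdot y=v(L)/\lambda_c+o(1)$.

Now fix $s$. Each fixed index $j$ contributes $o(1)$ to $F(s)$ and to $F_N(s)$, and $\chi_j\to1$ as $j\to\infty$. Hence $F(s)\to F^1(s)$. For large fixed $s$, \eqref{eq-v} then gives
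\[
\limsup_{N\to\infty}\Big|v(L)-\frac{F^1(s)}{s-b}\Big|^2\le\frac C{s-b}.
\]
Letting $s\to\infty$ and using \eqref{eq-asym}, we find $v(L)\to\lambda_cz$, as required.

It follows that $z=(B\mathbf t)_0$, and so $B_{00}>0$. Let $\tilde{\mathbf t}$ be a second vector, with associated measure $\tilde\mu$. Since $A_{ij}=O(1/n)$, we get from \eqref{eq-Ay} that
\begin{equation}\label{eq-Bform}
\tilde{\mathbf t}\cdot B\mathbf t=(\tilde\mu,F^1)+\tilde t_0z .
\end{equation}

\medskip\noindent\emph{Step 5: comparison of two limits.}
Repeat the construction for $\tilde b$ and $\tilde{\mathbf t}$, along any other subsequence, and mark the resulting objects with a tilde. The definitions of $e^1$ and $e^2$ give the first equality below. The second follows from \eqref{eq-P}, and the third from \eqref{eq-mom}:
\begin{align*}
(\mu,\tilde F^1)-(\tilde\mu,F^1)
&=\sum_{l=1,2}\big((e^l,\tilde F^l)-(\tilde e^l,F^l)\big)\\
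&=-\lambda_c^2\iint(s-t)\,e(\dd s)\,\tilde e(\dd t)
=\tilde t_0z-t_0\tilde z+(\tilde b-b)z\tilde z .
\end{align*}
By \eqref{eq-Bform}, this says that $\mathbf t\cdot(\tilde B-B)\tilde{\mathbf t}=(\tilde b-b)(B\mathbf t)_0(\tilde B\tilde{\mathbf t})_0$. For $\tilde b=b$, it shows that all subsequential limits agree. For general $\tilde b$, it is \eqref{eq-res}.
\end{proof}

Let $(Y_0,\dots,Y_r)$ be centered Gaussian with covariance $B^b$, and denote its expectation by $\E_b$. Put $\delta=\tilde b-b$. The case $i=j=0$ of \eqref{eq-res} shows that $\delta B^b_{00}<1$. Solving \eqref{eq-res} then gives
\[
B_{ij}^{\tilde b}=B^b_{ij}+\frac{\delta B^b_{i0}B^b_{0j}}{1-\delta B^b_{00}} .
\]
This is the covariance obtained by tilting with $\e^{\delta Y_0^2/2}$. Thus
\begin{equation}\label{eq-tilt}
\E_{\tilde b}[\,\cdot\,]=\E_b\big[\,\cdot\ \e^{(\tilde b-b)Y_0^2/2}\big]\big/\,\E_b\big[\e^{(\tilde b-b)Y_0^2/2}\big].
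\end{equation}

\subsection{Replacement by Gaussian spins}\label{sec-gauss}

Let $J$ be admissible for $b$. By Lemma \ref{lem-green}, for $r\ge R$ the quadratic forms $(I-J_{>r})^{-1}$ and $G_r$ agree up to a factor $1+o(1)$. The columns of $J$ satisfy $|J_i-A_i|_*\to0$ and $|J_i|_*\le C|A_i|_*$. In particular, Proposition \ref{prop-B} holds with $J$ in place of $A$, with the same limits.

For $R\le r\le N$, we define the \emph{hybrid model} $\la\cdot\ra_r$ as follows. Take independent spins that are uniform on $\{-1,1\}$ for $i\le r$ and standard normal for $i>r$, and tilt their law by $\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j)$. Thus $\la\cdot\ra_N$ is the Ising measure. We write $h_i=J_i\cdot\sigma$ for the local field at $i$.

\begin{lemma}[Sub-Gaussian bounds]\label{lem-subg}
Consider any hybrid model, possibly with some sites deleted. For every vector $u\ge0$,
\[
\big\la\exp\big((u\cdot\sigma)^2/M(u)^2\big)\big\ra\le2,
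\qquad\text{where }M(u)=C\Big(\sum_{j\le R}u_j+\sqrt R\,|u|_*\Big).
\]
In particular, $M(a)^2\le CR$ and $M(J_i)^2\le M_i^2:=CR(1+|\log(i/R)|)^2/i$.
\end{lemma}

\begin{proof}
Add the external field $tu$ with $t\ge0$, and let $m_i$ be the mean of $\sigma_i$. We use the classical mean-field bound $m_i\le tu_i+(Jm)_i$. At a Gaussian site it is an equality. At an Ising site, multiply the couplings at $i$ by $x\in[0,1]$. At $x=0$ the mean of $\sigma_i$ is $\tanh(tu_i)$. Its derivative in $x$ is $\sum_jJ_{ij}(\la\sigma_j\ra-\la\sigma_i\ra\la\sigma_i\sigma_j\ra)$, which is at most $(Jm)_i$ by the Griffiths inequalities.

Since $m_j\le1$ for $j\le R$, we get $m\le(I-J_{>R})^{-1}(tu+\sum_{j\le R}J_j)$ on $\{i>R\}$. By Lemma \ref{lem-green}, $\sum_{j\le R}|J_j|_*\le C\sqrt R$. Hence
\[
\frac{\dd}{\dd t}\log\la\e^{tu\cdot\sigma}\ra=u\cdot m\le\sum_{j\le R}u_j+C\sqrt R\,|u|_*+2t|u|_*^2 .
\]
Integrating in $t$, and using Chernoff's bound and spin-flip symmetry, proves the first claim. The other two follow from Lemma \ref{lem-green} and $J_{ij}\le C/\sqrt{ij}$.
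\end{proof}

We normalize partition functions by the product law of the spins. Restoring a deleted Ising site $i$ then multiplies the partition function by
\begin{equation}\label{eq-add}
\la\cosh h_i\ra\le\exp(CM_i^2).
\end{equation}

\begin{lemma}[Replacement]\label{lem-lind}
Let $r\ge CR^2$, and let $u\in\R^N$ satisfy $|u_i|\le1$ for $i>r$. Then
\[
\big|\la\e^{\ii u\cdot\sigma}\ra_N-\la\e^{\ii u\cdot\sigma}\ra_r\big|\le\epsilon_r+C\sum_{i>r}u_i^4,
\qquad\text{where }\epsilon_r=CR^2\,\frac{(\log r)^4}r .
\]
\end{lemma}

\begin{proof}
We compare the models $i-1$ and $i$, for $i>r$. Let $\la\cdot\ra'$ be either model with site $i$ deleted, and let $\Theta=\sum_{j\ne i}u_j\sigma_j$. The two characteristic functions are
\[
\frac{\la\e^{\ii\Theta}\,\e^{(h_i+\ii u_i)^2/2}\ra'}{\la\e^{h_i^2/2}\ra'}
\qquad\text{and}\qquad
\frac{\la\e^{\ii\Theta}\cosh(h_i+\ii u_i)\ra'}{\la\cosh h_i\ra'} .
\]
Both ratios have modulus at most one, and both denominators are at least one. For complex $z$ we have $|\e^{z^2/2}-\cosh z|\le|z|^4\e^{|z|^2/2}$. Since $M_i$ is small, Lemma \ref{lem-subg} bounds the difference of the ratios by $C(M_i^4+u_i^4)$. Now sum over $i>r$.
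\end{proof}

\begin{proposition}[Convergence for admissible couplings]\label{prop-conv}
There are laws $\Pi_b$, with $\dd\Pi_b/\dd\Pi_0$ proportional to $\e^{bX^2/2}$, such that Theorem \ref{thm-main}(i) holds for the Ising measure with any couplings that are admissible for $b$.
\end{proposition}

\begin{proof}
\emph{The core and the hubs.} Fix $r\ge R$. The couplings among the first $r$ sites tend to zero, as does the contribution of these sites to $X_N$. By Proposition \ref{prop-B}, the law of $(X_N,\sigma_1,\dots,\sigma_r)$ under $\la\cdot\ra_r$ therefore converges to
\begin{equation}\label{eq-Pir}
\Pi_b^r(\dd x,\Sigma)=\frac1{2^r\cZ_b}\,\E_b\Big[\one_{\{Y_0\in\dd x\}}\exp\Big(\sum_{j=1}^r\Sigma_jY_j\Big)\Big],
\qquad\cZ_b=\E_b\prod_{j=1}^r\cosh Y_j .
\end{equation}
Let $r\ge\max\{m,CR^2\}$. By Lemma \ref{lem-lind}, the characteristic function of $(X_N,\sigma_1,\dots,\sigma_m)$ under $\la\cdot\ra_N$ is within $\epsilon_r+o(1)$ of the corresponding one under $\Pi_b^r$. It therefore converges, and its limit is a uniform limit of characteristic functions. This defines $\Pi_b$, which does not depend on $J$. The finite-dimensional marginals of $\Pi_b^r$ converge to those of $\Pi_b$, and
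\begin{equation}\label{eq-close}
\sup_{t\in\R}\big|\Pi_b(\e^{\ii tX})-\Pi_b^r(\e^{\ii tX})\big|\le\epsilon_r .
\end{equation}
By \eqref{eq-tilt}, $\dd\Pi^r_{\tilde b}/\dd\Pi^r_b$ is proportional to $\e^{(\tilde b-b)X^2/2}$. For $\tilde b<b$ this function is bounded and continuous, so the relation passes to the limit $r\to\infty$.

\emph{The total spin.} Let $a'_i=N^{-1/2}\one_{i>r}$. From $k(s)\le\e^{-\gamma|s|}$ and $(\Gamma_j/N)^{1/2}\le C\e^{-\gamma|s_j-\log N|}$, we get
\begin{equation}\label{eq-Ja}
(Ja')_i\le C\,i^{-(1+\gamma)/2}\,(n^2/N)^{\gamma/2}.
\end{equation}
Hence $a'\cdot Ja'\to0$. Also $(Ja')_i\to q_i$ for each $i$. This follows from \eqref{eq-Ja} if $\zeta=\infty$, and from a Riemann sum for $(Aa')_i$ if $\zeta<\infty$.

Put $Z_N=\sum_ia'_i(\sigma_i-h_i)$, so that
\[
S_N/\sqrt N=Z_N+Ja'\cdot\sigma+O(r/\sqrt N).
\]
Under $\la\cdot\ra_r$, given $\sigma_1,\dots,\sigma_r$, the pair $(Z_N,X_N)$ is Gaussian. The variable $Z_N$ has mean zero and variance $a'\cdot(I-J)a'\to1$, and its covariance with $X_N$ is $a'\cdot a\to0$. So $Z_N$ is asymptotically standard normal and independent of $(X_N,\sigma_1,\dots,\sigma_r)$.

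By \eqref{eq-Ja} and Lemmas \ref{lem-green} and \ref{lem-subg}, the sum $\sum_{i>r}(Ja')_i\sigma_i$ has $L^4$ norm at most $C\sqrt R\,r^{-\gamma/2}\log r$ in every hybrid model. The same bound for partial sums shows that $\sum_iq_i\Sigma_i$ converges in $L^4$.

Let $\Theta$ be a linear combination of $X_N,\sigma_1,\dots,\sigma_m$. We apply Lemma \ref{lem-lind}, then the facts just proved for $\la\cdot\ra_r$, and then Lemma \ref{lem-lind} again. This gives
\[
\lim_{r\to\infty}\limsup_{N\to\infty}
\Big|\big\la\e^{\ii\Theta+\ii tS_N/\sqrt N}\big\ra_N-\e^{-t^2/2}\big\la\e^{\ii\Theta+\ii t\sum_{i\le r}q_i\sigma_i}\big\ra_N\Big|=0,
\]
which is the joint convergence.

If $\tau\ge2$, then all $q_i$ vanish and the limit of $S_N/\sqrt N$ is $Z$. If $\tau<2$, the Lebowitz inequality bounds the fourth cumulant of $\sum_{i\le r}q_i\sigma_i$ by that of $q_1\sigma_1$, which is $-2q_1^4<0$. The bound passes to the limit, so $Z+\sum_iq_i\Sigma_i$ is not normal.
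\end{proof}

\subsection{The limit law}\label{sec-law}

By Lemma \ref{lem-subg}, the law of $X$ under $\Pi_b$ and under $\Pi_b^r$ is sub-Gaussian on the scale $\sqrt{R(b)}$. We write $V_b$ and $V_b^r$ for the two variances.

\begin{lemma}[Growth of the variance]\label{lem-var}
For all large $b$, we have $c\e^b\le V_b\le C\e^b$.
\end{lemma}

\begin{proof}
The upper bound holds since $R(b)\le C\e^b$. For the lower bound we use a trial magnetization. Let
\[
H(x)=\tfrac12(1+x)\log(1+x)+\tfrac12(1-x)\log(1-x),
\]
so that $x^2/2\le H(x)\le x^2/2+x^4$ on $[-1,1]$.

Put $\omega_1=\pi/(2(L-b+1))$. Let $\psi(s)=\omega_1^{-1}\cos(\omega_1(s-L-\bar s/2))$ for $|s-L-\bar s/2|\le L-b+1$, and let $\psi=0$ elsewhere. Then $\|\psi\|_2^2=\pi/(2\omega_1^3)$ and $\|\psi'\|_2=\omega_1\|\psi\|_2$. We use that $\psi(s^*)=\psi(s)$, that $\int\psi(s)\psi(s-x)\,\dd s\ge\|\psi\|_2^2-x^2\|\psi'\|_2^2/2$, and that $\rho$ has second moment $\lambda_c^{-2}$. With \eqref{eq-omega}, these give
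\[
\int\psi K\psi=\frac\lambda{\lambda_c}\int\psi\,(\rho*\psi)
\ge\frac\lambda{\lambda_c}\Big(1-\frac{\omega_1^2}{2\lambda_c^2}\Big)\|\psi\|_2^2
=\|\psi\|_2^2+\lambda_c^{-2}+o(1).
\]
Let $y_i=\chi_i\int_{i-1}^iu^{-1/2}\psi(\log u)\,\dd u$. For large $b$, this vector is supported on $2\le i\le N$. By \eqref{eq-chi}, $y\cdot Ay\ge\int\psi K\psi$. Since $0\le\psi(s)\le(s-b+1-\bar s/2)_+$, we also have
\[
\|y\|_2^2\le\|\psi\|_2^2+C\e^{-\varepsilon b},\qquad\sum_iy_i^4\le C\e^{-b}.
\]
Take $m=\delta\e^{b/2}y$ for a small constant $\delta>0$. Then $0\le m_i\le1$, and for large $b$,
\begin{equation}\label{eq-MF}
\tfrac12m\cdot Am-\sum_iH(m_i)\ge\Big(\frac{\delta^2}{4\lambda_c^2}-C\delta^4\Big)\e^b\ge c\e^b .
\end{equation}

Now set $r=R(b)^5$. Write $m=m'+m''$, with $m'$ supported on $\{i\le r\}$ and $m''$ on $\{i>r\}$. We have $\cZ_b=2^{-r}\sum_\Sigma\exp(\frac12\sum_{i,j=1}^rB^b_{ij}\Sigma_i\Sigma_j)$. The Gibbs variational principle, applied to the product law with means $m'$, gives
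\[
\log\cZ_b\ge\tfrac12Am'\cdot G_rAm'-\sum_{i\le r}H(m_i)-o(1).
\]
Completing the square, and using $m'\cdot Am'=O(r^2/n)$, we find
\[
Am'\cdot G_rAm'\ge2m''\cdot Am'-m''\cdot(I-A)m''=m\cdot Am-\|m''\|_2^2-o(1).
\]
So $\log\cZ_b\ge c\e^b$ by \eqref{eq-MF}. On the other hand, $\cZ_0$ is the limiting factor by which the partition function at $b=0$ grows when the sites $1,\dots,r$ are restored. By \eqref{eq-add}, $\log\cZ_0\le C(\log r)^3\le Cb^3$. Using \eqref{eq-tilt}, we conclude that
\[
\frac12\int_0^bV^r_{x}\,\dd x=\log\Pi_0^r(\e^{bX^2/2})\ge\log\frac{\cZ_b}{\cZ_0}\ge c\e^b .
\]
The function $x\mapsto V_x^r$ is increasing, and it is at most $C\e^x$ on $[0,b]$. For $0<T<b$, the integral is thus at most $C\e^{b-T}+TV_b^r$. Taking $T$ to be a large constant gives $V_b^r\ge c\e^b$.

Finally, \eqref{eq-close} and $\Pi_b^r(X^4)\le CR^2$ give
\[
\tfrac12t^2V_b\ge1-\Pi_b(\cos tX)\ge\tfrac12t^2V_b^r-Ct^4R^2-\epsilon_r .
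\]
With $t=1/R$, this yields $V_b\ge V_b^r-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i) and (ii)]
Part (i) and the first sentence of part (ii) follow from Lemma \ref{lem-adm} and Proposition \ref{prop-conv}.

By Lemma \ref{lem-subg}, the characteristic functions of $X_N$ converge locally uniformly in $\mathbb C$. By the theorems of Lee-Yang and Hurwitz, their limit has only real zeros, for every $b$. Hence Theorem \ref{thm-newman} applies to the law of $X$ under $\Pi_0$.

We next exclude the two-point laws and the case $l>0$. Under $\Pi_0^r$, the law of $X$ is a finite mixture of normal laws with variance $B^0_{00}>0$. Its density is thus bounded, continuous and positive. Therefore $\sqrt{|b|}\,X$ under $\Pi_b^r$ tends to a standard normal variable as $b\to-\infty$. The bound \eqref{eq-close} is uniform in $b\le0$, because $R(b)=R(0)$ there. So the same convergence holds under $\Pi_b$. This is impossible for a law $(\delta_{x_0}+\delta_{-x_0})/2$. It is also impossible for $l>0$, where the limiting density would be proportional to $x^{2l}\e^{-x^2/2}$.

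Thus $X$ has a density proportional to $\e^{-f}$ under $\Pi_0$, where $f$ equals the right side of \eqref{eq-f} plus $z_*x^4$. In particular, $f_1(y)=f(\sqrt y)$ is convex. Also $f_1'(y)\to\infty$, since $\Pi_b$ exists for all $b$. Given a large $y$, put $b=2f_1'(y)$.
\begin{itemize}
\item Under $\Pi_b$, the density of $|X|$ is non-decreasing on $[0,\sqrt y]$. Hence $V_b\ge y/8$.
\item Under $\Pi_{b-2}$, the density of $X^2$ has logarithmic derivative at most $-1$ on $[y,\infty)$. Hence $V_{b-2}\le y+1$.
\end{itemize}
By Lemma \ref{lem-var}, $f_1'(y)=\frac12\log y+O(1)$. Integration gives \eqref{eq-tail}. This forces $z_*=0$, and shows that there are infinitely many $z_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-out}]
The couplings \eqref{eq-J} increase with $\beta$, and so does $P_N(X_N^2)$ by the Griffiths inequalities. If $b_N\to b$, then $P_N(X_N^2)\to V_b$ by Lemma \ref{lem-subg}. Finally, $V_b\to0$ as $b\to-\infty$ by part (ii), and $V_b\to\infty$ as $b\to\infty$ by Lemma \ref{lem-var}.
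\end{proof}

\subsection{The quenched measure}\label{sec-quenched}

\begin{proof}[Proof of Theorem \ref{thm-main}(iii)]
We use the second moment method. Let $t=\tanh\beta_N$, and let $P'$ be the Ising measure with couplings $J_{ij}=\operatorname{atanh}(tp_{ij})$. These are admissible by Lemma \ref{lem-adm}, so Proposition \ref{prop-conv} applies to $P'$. For any function $\Theta$ of the spins,
\[
\mu_G(\Theta)=\frac{P'(\Theta W)}{P'(W)},\qquad\text{where }
W(\sigma)=\prod_{i<j}\frac{1+tI_{ij}\sigma_i\sigma_j}{1+tp_{ij}\sigma_i\sigma_j}.
\]
We have $\E W(\sigma)=1$. Write $\E[W(\sigma)W(\sigma')]=\e^{Q(\sigma,\sigma')}$. For $|\Theta|\le1$, the variance of $P'(\Theta W)$ is at most $(P'\otimes P')(|\e^Q-1|)$, so we need this to tend to zero. It suffices to show that
\begin{equation}\label{eq-Q}
\limsup_{N\to\infty}\,(P'\otimes P')(\e^{uQ})\le1\qquad\text{for every }u\in\R .
\end{equation}
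Indeed, $u=\pm1$ shows that $Q\to0$ in probability, and $u=2$ gives uniform integrability.

With $p=p_{ij}$, $x=\sigma_i\sigma_j$ and $x'=\sigma_i'\sigma_j'$, the pair $i<j$ contributes to $Q$ the term
\[
\log\Big(1+\frac{p(1-p)t^2xx'}{(1+ptx)(1+ptx')}\Big)=c_0+c_1(x+x')+c_2xx' .
\]
Here $|c_1|,|c_2|\le Cpt^2$, and averaging over $x,x'\in\{-1,1\}$ gives $|c_0|\le Cp^2t^4$. By \eqref{eq-HS}, $\sum_{i<j}p_{ij}^2t^4\le CL/n^2$. Thus $Q$ is the sum of a constant of order $L/n^2$ and of three off-diagonal quadratic forms, in $\sigma$, $\sigma'$ and $\sigma\sigma'$. Each form has Hilbert-Schmidt norm $O(\sqrt L/n)$.

Let $P^0$ be the uniform law, and let $\eta=n^{-1/2}$. Under $P^0\otimes P^0$, each of $\sigma$, $\sigma'$ and $\sigma\sigma'$ is uniform. An off-diagonal quadratic form in independent signs has exponential moment at most $2$ when its Hilbert-Schmidt norm is small enough. By H\"older's inequality, $(P^0\otimes P^0)(\e^{u(1+1/\eta)Q})$ is therefore bounded.

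Let $\Phi(x)=\log P^0(\exp(x\sum_{i<j}J_{ij}\sigma_i\sigma_j))$, which is convex and non-negative. H\"older's inequality with exponents $1+\eta$ and $1+1/\eta$ gives
\[
(P'\otimes P')(\e^{uQ})\le(1+o(1))\exp\big(2\Phi(1+\eta)-2\Phi(1)\big).
\]
Let $1+\delta=\lambda(b+1)/\lambda(b)$, so that $\delta\asymp L^{-3}$. The matrix $(1+\delta)J$ is admissible for $b+1$. Restoring all sites one at a time and using \eqref{eq-add}, we get $\Phi(1+\delta)=O(L^3)$. By convexity,
\[
\Phi(1+\eta)-\Phi(1)\le\frac\eta\delta\,\Phi(1+\delta)=O(L^6/\sqrt n).
\]
This proves \eqref{eq-Q}.
\end{proof}

\section{The rank-1 regime: proof of Theorem \ref{thm-rank1}}\label{sec-rank1}

As in \cite{EN,DGGHP}, we use the Hubbard-Stratonovich transformation. Normalizing the weights in $\ell^4$ removes the need for assumptions on their distribution. We then compare $P_N$ with $\widetilde P_N$ in total variation. In this section we write $b_N=D_N(1-1/(t_N\nu_N))$.

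\subsection{The rank-1 Curie-Weiss model}

\begin{proof}[Proof of Theorem \ref{thm-rank1} for $\widetilde P_N$]
We have $\sum_i\theta_{i,N}=\Lambda_N$, $\sum_i\theta_{i,N}^2=D_N$ and $\sum_i\theta_{i,N}^4=1$. Let $(Y_N,\sigma)$ have a joint density proportional to
\[
\exp\Big(-\tfrac12(D_N-b_N)y^2+y\sum_i\theta_{i,N}\sigma_i\Big).
\]
Since $(D_N-b_N)^{-1}=t_N\|w\|_4^2/\ell_N$, the law of $\sigma$ is $\widetilde P_N$. The density of $Y_N$ is proportional to $\exp(b_Ny^2/2-f_N(y))$, where
\[
f_N(y)=\sum_ig(\theta_{i,N}y)=\frac{y^4}{12}+\sum_i\Big(g(\theta_{i,N}y)-\frac{(\theta_{i,N}y)^4}{12}\Big).
\]
As $\theta_{i,N}\le i^{-1/4}$, the terms of the last sum are $O(y^6i^{-3/2})$. Hence $f_N\to f_\theta$ pointwise.

Choose $b'$ with $\max\{b,0\}<b'<b_\theta$, and then $y_0$ with $2f_\theta(y_0)>b'y_0^2$. The ratio $g(y)/y^2$ increases with $|y|$. So for large $N$, we have $2f_N(y)\ge b'y^2$ whenever $|y|\ge y_0$. By dominated convergence $Y_N\tod Y$, and the $Y_N$ are uniformly sub-Gaussian.

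Given $Y_N=y$, the spins are independent with means $\tanh(\theta_{i,N}y)$. By H\"older's inequality, $\sum_i\theta_{i,N}^3\le N^{1/4}$ and $D_N\le N^{1/2}$. Thus $Z_N=(S_N-\Lambda_NY_N)/\sqrt N$ has conditional mean $O(|y|^3N^{-1/4})$ and conditional variance $1-O(y^2N^{-1/2})$. The central limit theorem, which holds uniformly for bounded $y$, completes the proof.
\end{proof}

\subsection{The annealed measure}

The following lemma completes the proof of Theorem \ref{thm-rank1}.

\begin{lemma}[Comparison in total variation]
In the setting of Theorem \ref{thm-rank1}, suppose that $\liminf\nu_N>0$ and $\Delta_N\to0$. Then the total variation distance between $P_N$ and $\widetilde P_N$ tends to zero.
\end{lemma}

\begin{proof}
Since $g(y)\le y^2/2$, we have $D_N\ge2f_N(y_0)/y_0^2\ge b'$. Hence $t_N\nu_N=(1-b_N/D_N)^{-1}$ is bounded, and so is $\beta_N$. By \eqref{eq-J},
\[
0\le E_{ij}:=\frac{t_Nw_iw_j}{\ell_N}-J_{ij}\le\frac{C}{\nu_N}\,\frac{w_i^2w_j^2}{\ell_N^2}.
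\]
The density of $P_N$ with respect to $\widetilde P_N$ is proportional to $\e^{-E}$, where $E=\sum_{i<j}E_{ij}\sigma_i\sigma_j$. As a polynomial in the spins, $E$ is dominated coefficient by coefficient by
\[
E'=\frac C{\nu_N}\Big(\sum_i\frac{w_i^2\sigma_i}{\ell_N}\Big)^2=C\Delta_NU^2,
\qquad\text{where }U=\frac{\sum_i\theta_{i,N}^2\sigma_i}{\sum_i\theta_{i,N}^3}.
\]
All spin correlations under $\widetilde P_N$ are non-negative. Expanding in power series therefore gives
\[
\widetilde P_N\big((\e^{-E}-1)^2\big)\le\widetilde P_N\big((\e^{E'}-1)^2\big).
\]
Given $Y_N$, the variable $U$ is a linear combination of independent spins, and its mean is at most $|Y_N|$ in absolute value. Its squared coefficients sum to at most $1$, since $\sum_i\theta_{i,N}^3\ge1$. By Hoeffding's inequality, $U$ is uniformly sub-Gaussian. As $\Delta_N\to0$, the right side of the last display tends to zero.
\end{proof}

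\begin{proof}[Proof of Corollary \ref{cor-fv}]
(i) The assumptions give $\ell_N\asymp\|w\|_2^2\asymp N$ and $w_1=o(\sqrt N)$. Hence $\|w\|_4^4\le w_1^2\|w\|_2^2=o(N^2)$, and so $\Lambda_N/\sqrt N\to\infty$. By Cauchy-Schwarz, $\Delta_N\le\|w\|_4^2/\ell_N\to0$. Theorem \ref{thm-rank1} with $b=0$ thus applies along every subsequence on which all $\theta_{i,N}$ converge.

All Taylor coefficients of $\log\cosh$ of positive even order are non-zero. So $f_\theta$ determines the sums $\sum_i\theta_i^{2j}$ for $j\ge3$, and hence it determines $\theta$. This gives the criterion for convergence. The quartic law corresponds to $\theta=0$.

(ii) Here $\ell_N\sim2c_wN$, $\|w\|_2^2\sim c_w^2N\log N$, $\|w\|_3^3\asymp N^{3/2}$ and $\|w\|_4^4\sim c_w^4N^2T$, where $T=\sum_i\Gamma_i^{-2}$. Thus $\Delta_N\asymp1/\log N$, $\theta_i=T^{-1/4}\Gamma_i^{-1/2}$ and $\Lambda_N/\sqrt N\to2T^{-1/4}$. The claim follows from Theorem \ref{thm-rank1}, with $Y'=T^{-1/4}Y$.
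\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BDH} S.~Bhamidi, S.~Dhara and R.~van der Hofstad. Multiscale genesis of a tiny giant for percolation on scale-free random graphs. arXiv:2107.04103.

\bibitem{BD} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997), 2597--2604.

\bibitem{Can} V.~H.~Can. Critical behavior of the annealed Ising model on random regular graphs. arXiv:1701.08628.

\bibitem{DE} S.~Dommers and P.~Eichelsbacher. Berry-Esseen bounds in the inhomogeneous Curie-Weiss model with external field. arXiv:1809.10173.

\bibitem{DGGHP} S.~Dommers, C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and M.~L.~Prioriello. Ising critical behavior of inhomogeneous Curie-Weiss models and annealed random graphs. \emph{Comm. Math. Phys.} 348 (2016), 221--263. arXiv:1509.07327.

\bibitem{Eic} P.~Eichelsbacher. Stein's method for the annealed dilute Curie-Weiss model: Berry-Esseen bounds and a critical crossover. arXiv:2611.35794.

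\bibitem{EN} R.~S.~Ellis and C.~M.~Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978), 117--139.

\bibitem{GGHP} C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and M.~L.~Prioriello. Annealed central limit theorems for the Ising model on random graphs. \emph{ALEA} 13 (2016), 121--161.

\bibitem{Gin} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} 16 (1970), 310--328.

\bibitem{JMM} J.~Jorritsma, P.~Maillard and P.~M\"orters. The critical percolation window in growing random graphs. arXiv:2512.18937.

\bibitem{Leb} J.~L.~Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35 (1974), 87--92.

\bibitem{LHJNP} S.~H.~Lee, M.~Ha, H.~Jeong, J.~D.~Noh and H.~Park. Critical behavior of the Ising model in annealed scale-free networks. arXiv:0909.1597.

\bibitem{LY} T.~D.~Lee and C.~N.~Yang. Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model. \emph{Phys. Rev.} 87 (1952), 410--419.

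\bibitem{New} C.~M.~Newman. Fourier transforms with only real zeros. \emph{Proc. Amer. Math. Soc.} 61 (1976), 245--251.

\bibitem{NW} C.~M.~Newman and W.~Wu. Constants of de Bruijn-Newman type in analytic number theory and statistical physics. arXiv:1901.06596.

\bibitem{PS} K.-I.~Prodromidis and A.~Sly. Distribution of the magnetization of the critical Ising model on sparse random graphs. arXiv:2603.28702.

\end{thebibliography}

\end{document}
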